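\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OSC}{\mathrm{OSC}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Dom}{\operatorname{Dom}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Schatten--Lorentz norms of Bessel--Riesz commutators]{A short proof of the Schatten--Lorentz characterization of Bessel--Riesz transform commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R_{\lambda,j}$ be a Riesz transform of the Bessel operator on $\R^{n+1}_+$, where $n\ge0$ and $\lambda>0$. Fan, Lacey, Li and Xiong proved that, for $1<p<\infty$ and $1\le q\le\infty$, the $S^{p,q}$ norm of $[b,R_{\lambda,j}]$ is comparable to the $\ell^{p,q}$ norm of the dyadic mean oscillations of $b$. We give a short, self-contained proof in the whole range. Both inequalities follow from one lemma on sums of trace class kernels, which rests on the Hardy--Littlewood maximal theorem. No wavelet expansion, dyadic representation theorem, Carleson embedding or John--Nirenberg type inequality is needed. The Besov characterization and the cut-off at $p=n+1$ follow in a few more lines.
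\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
The singular values of a commutator $[b,T]=bT-Tb$ with a singular integral $T$ measure the regularity of the symbol $b$. This principle underlies the quantized calculus of Connes \cite{Connes}. Membership of $[b,T]$ in the Schatten class $S^p$ was characterized by Peller \cite{P} for the Hilbert transform and by Janson--Wolff \cite{JW} in higher dimensions. Rochberg--Semmes \cite{RS} treated the Schatten--Lorentz classes $S^{p,q}$ through their theory of nearly weakly orthonormal (NWO) sequences.

We recall these classes. If $\{a_i^*\}_{i\ge1}$ is the non-increasing rearrangement of $\{|a_i|\}$, then
\[
\|a\|_{\ell^{p,q}}:=\Big(\sum_{i\ge1}\big(i^{1/p}a_i^*\big)^q\,\frac1i\Big)^{1/q},
\]
with a supremum when $q=\infty$. The singular values of a bounded operator $A$ are $s_i(A):=\inf\{\|A-F\|:\operatorname{rank}F<i\}$, and $\|A\|_{S^{p,q}}:=\|\{s_i(A)\}\|_{\ell^{p,q}}$. As usual, $S^p:=S^{p,p}$.

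Let $n\ge0$ and $\lambda>0$. Equip $\R^{n+1}_+=\R^n\times(0,\infty)$ with the measure $dm_\lambda=x_{n+1}^{2\lambda}\,dx$. The Bessel operator and its Riesz transforms (see Muckenhoupt--Stein \cite{MS} for $n=0$) are
\[
\Delta_\lambda:=-\sum_{i=1}^{n+1}\partial_i^2-\frac{2\lambda}{x_{n+1}}\partial_{n+1},\qquad
R_{\lambda,j}:=\partial_j\Delta_\lambda^{-1/2},\quad 1\le j\le n+1 .
\]
Here $\Delta_\lambda$ is the self-adjoint operator of the form $\int|\nabla f|^2\,dm_\lambda$ on its maximal domain, so $R_{\lambda,j}$ is a contraction on $L^2(m_\lambda)$.

Fan, Lacey, Li and Xiong \cite{FLLX} carried the Rochberg--Semmes theorem over to this setting. They expand the Riesz kernel and its reciprocal in weighted Alpert wavelets, apply the NWO theory, and prove a self-improvement property of oscillation norms with a heat maximal function.

Hyt\"onen \cite{H1} then treated general spaces of homogeneous type; see also Wei--Zhang \cite{WZ} for $\R^n$, and the extensions \cite{H2,HQ}. His upper bound combines the dyadic representation theorem, NWO sequences and self-improvement. In the Bessel case it applies when $p>\max\{1,2(n+1)/(n+3)\}$, which covers every $p>1$ for which non-constant symbols occur. More recently he found a much simpler route to the critical weak-type bound, by elaborating the method of Janson--Wolff \cite{H3}. That result concerns Ahlfors regular measures of dimension greater than two, which excludes $m_\lambda$, and the Janson--Wolff method is confined to $p>2$.

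\subsection{Our aim}
We prove the theorem of \cite{FLLX} by one elementary argument, valid for all $n$, $\lambda$, $p$ and $q$ at once. The theorems below are known; the contribution is the proof. Apart from textbook real analysis and the basic inequalities for singular values, it uses only the classical formula for the Bessel heat kernel.

\subsection{Statement of main results}
For a set $E$ of finite positive measure, write $b_E:=\fint_E b\,dm_\lambda$ and $MO_E(b):=\fint_E|b-b_E|\,dm_\lambda$. We put $MO_E(b):=\infty$ if $b$ is not integrable on $E$.

\begin{definition}
Let $\D^1,\dots,\D^\kappa$ be adjacent dyadic systems on $\R^{n+1}_+$ (see Section \ref{s:homog}). Then
\[
\|b\|_{\OSC_{p,q}}:=\sum_{\nu=1}^\kappa\big\|\{MO_Q(b)\}_{Q\in\D^\nu}\big\|_{\ell^{p,q}} .
\]
\end{definition}

Throughout, $b:\R^{n+1}_+\to\mathbb C$ is measurable, $1\le j\le n+1$, and operators act on $L^2(m_\lambda)$. The main theorem is \cite[Theorem 1.2]{FLLX}, where it is stated for $b\in L^p_{\rm loc}$.

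\begin{theorem}\label{main}
Let $n\ge0$, $\lambda>0$, $1<p<\infty$ and $1\le q\le\infty$. Then
\[
\|[b,R_{\lambda,j}]\|_{S^{p,q}}\approx\|b\|_{\OSC_{p,q}} .
\]
In particular, if one side is finite, so is the other.
\end{theorem}

We also recover the two companion results of \cite{FLLX}. Let $B(x,r)$ be the Euclidean ball intersected with $\R^{n+1}_+$, and set $V(x,y):=m_\lambda(B(x,|x-y|))$.

\begin{theorem}\label{besov}
Let $n\ge 0$, $\lambda>0$ and $1<p<\infty$. Then
\[
\|[b,R_{\lambda,j}]\|_{S^p}\approx\|b\|_{B_p}:=\Big(\iint\frac{|b(x)-b(y)|^p}{V(x,y)^2}\,dm_\lambda(y)\,dm_\lambda(x)\Big)^{1/p}.
\]
\end{theorem}

\begin{theorem}\label{cutoff}
Let $n\ge1$ and $\lambda>0$. Assume that $0<p<n+1$ and $0<q\le\infty$, or that $p=n+1$ and $0<q<\infty$. Then $[b,R_{\lambda,j}]\in S^{p,q}$ only for almost everywhere constant $b$.
\end{theorem}

In \cite{FLLX} the last theorem carries the assumption $b\in C^2$, which was removed by Hyt\"onen \cite{H1,H3}.

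\subsection{Difficulties and our strategies}
Two steps account for most of the length of the earlier proofs.

$\bullet$ The first is to pass from $L^1$ oscillations to the $L^r$ oscillations, $r>2$, that the NWO theory requires. This need arises because $b-b_Q$ is unbounded on $Q$. We never use $b-b_Q$ as a multiplier. Instead we telescope the difference itself:
\begin{equation}\label{e:tele}
b(x)-b(y)=\sum_{Q}\big(\chi_Q(x)g_Q(y)-g_Q(x)\chi_Q(y)\big),
\end{equation}
where $g_Q$ vanishes on $3Q$ and is bounded \emph{uniformly} by an $L^1$ oscillation near $Q$. Thus the commutator is a sum of pieces $\chi_QR_{\lambda,j}g_Q$ and $g_QR_{\lambda,j}\chi_Q$.

$\bullet$ The second is to expand the operator into structured series, of rank one operators or of dyadic shifts, and to estimate each series. We need no expansion. Lemma \ref{sum} sums arbitrary pieces, given only their trace norms and the size of their kernels. For the pieces above, the trace norm is bounded by the fundamental theorem of calculus. Applied to pieces of rank two, the same lemma gives the lower bound.

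Several ingredients are borrowed. Lemma \ref{sum} plays the role of the NWO estimate of \cite{RS}, and its use by trace duality follows that paper. Its first step is a weak Schatten bound from the size of a kernel, in the spirit of \cite{JW,H3}. We prove it with a Haj\l asz type pointwise bound \cite{Haj}, Cwikel's splitting into a bounded and a Hilbert--Schmidt part \cite{Cw}, and Hedberg's truncation \cite{Hed}. Maximal functions also enter Frank's recent Cwikel estimates for commutators \cite{Fr}. The second step is the Marcinkiewicz argument. The bookkeeping behind \eqref{e:tele} resembles the non-standard form of Beylkin--Coifman--Rokhlin \cite{BCR}. The test functions in the lower bound come from the median method \cite{LOR}, which was applied to Schatten classes in \cite{FLL,WZ,H1}.

\subsection{Organization of the paper}
Section \ref{s:prel} collects the geometry and proves the kernel estimates. Section \ref{s:sum} contains the summation lemma. The two halves of Theorem \ref{main} are proved in Sections \ref{s:up} and \ref{s:low}. Theorems \ref{besov} and \ref{cutoff} are deduced in Section \ref{s:char}.

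\section{Notation and Preliminaries}\label{s:prel}

\subsection{Notation}
We abbreviate $d:=n+1$, $X:=\R^d_+$, $\mu:=m_\lambda$, $L^2:=L^2(X,\mu)$ and $R:=R_{\lambda,j}$. Implicit constants never depend on $b$, on the points or on the cubes. A kernel $T(x,y)$ is identified with the operator $f\mapsto\int T(\cdot,y)f(y)\,d\mu(y)$. We use the standard facts (see \cite[Chapters 1--3]{Simon})
\[
s_{i+k-1}(A+B)\le s_i(A)+s_k(B),\qquad |\Tr(AB)|\le\sum_i s_i(A)s_i(B),
\]
as well as $s_N(A)\le N^{-1/r}\|A\|_{S^r}$ and $\|T\|_{S^2}=\|T\|_{L^2(\mu\times\mu)}$.

Since $b$ may be unbounded, $[b,R]$ is defined as the form
\[
\langle[b,R]f,g\rangle:=\langle Rf,\bar bg\rangle-\langle R(bf),g\rangle,\qquad f,g\in\Dom(b):=\{f\in L^2:bf\in L^2\}.
\]
The space $\Dom(b)$ is dense in $L^2$. If the form is not given by a bounded operator, all norms of $[b,R]$ are infinite by convention.

\begin{remark}
For $b\in L^p_{\rm loc}$ one may instead test on bounded compactly supported functions, using the boundedness of $R$ on $L^p$ and $L^{p'}$. This gives the same operator. Indeed, both forms are determined, through truncation, by their common values on those test functions which vanish where $|b|$ is large.
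\end{remark}

\subsection{Preliminaries on the space of homogeneous type}\label{s:homog}
Direct integration gives
\begin{equation}\label{e:vol}
\mu(B(x,r))\approx r^d(x_d+r)^{2\lambda}.
\end{equation}
Hence $\mu$ is doubling and $V(x,y)\approx V(y,x)$. The centered Hardy--Littlewood maximal operator $M$ is therefore bounded on $L^2$ \cite{CW}.

The function $r\mapsto\mu(B(x,r))$ is a continuous increasing bijection of $(0,\infty)$. So $\{y:V(x,y)<v\}$ is a ball of measure $v$ centered at $x$. By the layer cake formula, for non-negative $\phi$ and $\psi$ with $\psi$ non-increasing,
\begin{equation}\label{e:polar}
\int_X\phi(V(x,y))\,d\mu(y)=\int_0^\infty\phi,\qquad
\int_X\psi(V(x,y))|f(y)|\,d\mu(y)\le Mf(x)\int_0^\infty\psi .
\end{equation}

A \emph{dyadic system} $\D=\bigcup_{k\in\mathbb Z}\D_k$ consists of nested Borel partitions $\D_k$ of $X$. Each $Q\in\D_k$ has side length $\ell(Q)=\delta^k$ and satisfies
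\[
B(x_Q,c_0\ell(Q))\subset Q\subset B(x_Q,C_0\ell(Q))
\]
for some $x_Q$, where $0<\delta<1$ and $0<c_0\le1\le C_0$ are fixed. Systems $\D^1,\dots,\D^\kappa$ are \emph{adjacent} if each ball $B(x,r)$ lies in a cube $Q$ of one of them with $\ell(Q)\approx r$. The systems of \cite{HK}, used in \cite{FLLX}, have these properties. We write $\D^0$ for the system of standard cubes $2^{-k}(m+(0,1]^d)\subset X$, $m\in\mathbb Z^d$.

For a cube $Q$ of any dyadic system, put
\[
\Lambda_Q:=\{(x,y)\in Q\times X:\ |x-y|\ge\ell(Q)\}.
\]
If $x\in Q$, then $\mu(Q)\approx\mu(B(x,\ell(Q)))$. By \eqref{e:vol}, it follows that $\mu(Q)\lesssim(\ell(Q)/|x-y|)^dV(x,y)$ on $\Lambda_Q$. A geometric series and \eqref{e:polar} now give, for each $\varepsilon>0$,
\begin{gather}
\sum_{Q\in\D}\mu(Q)^\varepsilon\chi_{\Lambda_Q}(x,y)\lesssim V(x,y)^\varepsilon,\label{e:geom}\\
\int_{|x-y|\ge\ell(Q)}V(x,y)^{-1-\varepsilon}\,d\mu(y)\lesssim\mu(Q)^{-\varepsilon}\qquad(x\in Q).\label{e:tail}
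\end{gather}

\subsection{Kernel estimates for the Bessel--Riesz transform}
Estimates of the following kind are well known (compare \cite{DGKLWY,FLLX}). We read them off an explicit formula.

\begin{lemma}\label{kernel}
There is a real kernel $K$, smooth off the diagonal, with these properties.
\begin{enumerate}
\item $|\partial_{x,y}^\alpha K(x,y)|\le C_\alpha|x-y|^{-|\alpha|}V(x,y)^{-1}$ for every multi-index $\alpha$.
\item $-K(x,y)\gtrsim(x_j-y_j)\,|x-y|^{-1}V(x,y)^{-1}$ whenever $x_j>y_j$.
\item If $f,g\in\Dom(b)$ and $|b(x)-b(y)|\,|f(y)g(x)|/V(x,y)$ is integrable on $X\times X$, then
\[
\langle[b,R]f,g\rangle=\iint(b(x)-b(y))K(x,y)f(y)\overline{g(x)}\,d\mu(y)\,d\mu(x).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $D:=d+2\lambda$, $d\sigma:=(\sin\theta)^{2\lambda-1}d\theta$ on $(0,\pi)$, and
\[
z:=(x_1-y_1,\dots,x_n-y_n,\ x_d-y_d\cos\theta,\ y_d\sin\theta)\in\R^{d+1}.
\]
The kernel of $e^{-t\Delta_\lambda}$ is the product of the Gauss kernel on $\R^n$ and the one-dimensional Bessel heat kernel (see, e.g., \cite{BDT}). That is, for a constant $c>0$,
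\[
W_t(x,y)=c\,t^{-D/2}\int_0^\pi e^{-|z|^2/4t}\,d\sigma .
\]
For $x\neq y$ we define
\[
K(x,y):=\frac1{\sqrt\pi}\int_0^\infty\partial_{x_j}W_t(x,y)\,\frac{dt}{\sqrt t}=-c'\int_0^\pi\frac{z_j}{|z|^{D+1}}\,d\sigma,\qquad c'>0 .
\]

Let $\rho:=|x-y|$ and $s:=\sqrt{x_dy_d}$, so that $|z|^2=\rho^2+4s^2\sin^2(\theta/2)$. For every $m\ge0$,
\begin{equation}\label{e:theta}
\int_0^\pi\frac{d\sigma}{|z|^{D+m}}\approx\int_0^{\pi/2}\frac{\theta^{2\lambda-1}\,d\theta}{(\rho+s\theta)^{D+m}}\approx\frac1{\rho^{d+m}(\rho+s)^{2\lambda}}\approx\frac1{\rho^mV(x,y)} .
\end{equation}
The first step holds because $|z|$ increases with $\theta$ and $\sigma$ is symmetric about $\pi/2$. The second is clear if $s\le\rho$, and follows from the substitution $\theta=\rho u/s$ otherwise. The third uses \eqref{e:vol} and $|s-x_d|\le\rho$.

The vector $z$ is linear in $(x,y)$ with bounded coefficients, and $z_j|z|^{-D-1}$ is homogeneous of degree $-D$. So \eqref{e:theta} with $m=|\alpha|$ gives (1). Since $z_j\ge x_j-y_j$, the case $m=1$ gives (2).

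For (3), let $K_\varepsilon$ be defined like $K$, with $t$ restricted to $(\varepsilon,1/\varepsilon)$. Then $K_\varepsilon\to K$ off the diagonal, and $|K_\varepsilon|\lesssim1/V$ by \eqref{e:theta}. As $|\partial_{x_j}W_t|\lesssim t^{-1/2}W_{2t}$, the kernel $|K_\varepsilon|$ is bounded on $L^2$. Hence the formula in (3) holds with $K_\varepsilon$ in place of both $R$ and $K$. As an operator,
\[
K_\varepsilon=R\,\varphi_\varepsilon(\Delta_\lambda),\qquad\varphi_\varepsilon(\tau):=\frac1{\sqrt\pi}\int_{\varepsilon\tau}^{\tau/\varepsilon}e^{-u}\frac{du}{\sqrt u}\uparrow1\quad(\tau>0).
\]
Since $\Delta_\lambda$ is injective, $K_\varepsilon\to R$ strongly. Dominated convergence finishes the proof.
\end{proof}

\section{A summation Lemma}\label{s:sum}

\begin{lemma}\label{sum}
Let $\D$ be a dyadic system, and let $T_Q$, $Q\in\D$, be kernels with
\begin{equation}\label{e:piece}
|T_Q|\lesssim\chi_{\Lambda_Q}/V\qquad\text{and}\qquad\|T_Q\|_{S^1}\lesssim1 .
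\end{equation}
Let $1<p<\infty$, $1\le q\le\infty$ and $a\in\ell^{p,q}(\D)$. Then the kernel $\sum_Q|a_Q|\chi_{\Lambda_Q}/V$ is bounded on $L^2$, and $T_a:=\sum_Qa_QT_Q$ satisfies
\[
\|T_a\|_{S^{p,q}}\lesssim\|a\|_{\ell^{p,q}} .
\]
\end{lemma}

\begin{proof}
Fix a finite $r>\max\{p,2\}$, so that $\ell^{p,q}\subset\ell^r$.

\textbf{Step 1.} We show that, for all non-zero $a\in\ell^r$ and $N\ge1$,
\begin{equation}\label{e:weak}
s_N(T_a)\lesssim t:=N^{-1/r}\|a\|_{\ell^r}.
\end{equation}
Put $h:=\big(\sum_Q|a_Q|^r\chi_Q/\mu(Q)\big)^{1/r}$. Then $\|h\|_{L^r}=\|a\|_{\ell^r}$, and $|a_Q|\le h(x)\mu(Q)^{1/r}$ for $x\in Q$. By \eqref{e:geom},
\[
|T_a(x,y)|\lesssim\sum_Q|a_Q|\frac{\chi_{\Lambda_Q}(x,y)}{V(x,y)}\lesssim h(x)V(x,y)^{1/r-1}.
\]
We may ignore the points where $h(x)=0$. Write $T_a=T'+T''$, where $T'$ is the restriction of $T_a$ to the set $V(x,y)\le v(x):=(t/h(x))^r$. By \eqref{e:polar},
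\begin{gather*}
|T'f(x)|\lesssim h(x)v(x)^{1/r}Mf(x)=t\,Mf(x),\\
\|T''\|_{S^2}^2\lesssim\int_Xh^2v^{2/r-1}\,d\mu=t^{2-r}\|h\|_{L^r}^r=Nt^2 .
\end{gather*}
Hence $s_N(T_a)\le\|T'\|+N^{-1/2}\|T''\|_{S^2}\lesssim t$. Only the majorant of $T_a$ was used, so this also proves the boundedness assertion.

\textbf{Step 2.} Write $a=a'+a''$, where $a'$ consists of the $N$ entries of largest modulus. We estimate $T_{a'}$ by the triangle inequality in $S^1$, and $T_{a''}$ by \eqref{e:weak}:
\[
s_{2N-1}(T_a)\le s_N(T_{a'})+s_N(T_{a''})\lesssim\frac1N\sum_{i\le N}a_i^*+\Big(\frac1N\sum_{i>N}(a_i^*)^r\Big)^{1/r}.
\]
Take $N=2^m$ and put $u_i:=2^{i/p}a^*_{2^i}$ for $i\ge0$, so that $\|u\|_{\ell^q}\approx\|a\|_{\ell^{p,q}}$. Grouping the terms dyadically, we obtain
\[
2^{m/p}s_{2^{m+1}-1}(T_a)\lesssim\sum_{i\le m}2^{-(m-i)(1-1/p)}u_i+\sum_{i\ge m}2^{-(i-m)(1/p-1/r)}u_i .
\]
The $\ell^q$ norm over $m\ge0$ of the left side is comparable to $\|T_a\|_{S^{p,q}}$. Since $1<p<r$, that of the right side is $\lesssim\|u\|_{\ell^q}$ by Young's inequality.
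\end{proof}

\section{Proof of Theorem \ref{main}: upper bound}\label{s:up}

In this section we work with the standard cubes. Two cubes of the same generation are \emph{neighbors} if their closures meet, and $3Q$ is the union of the neighbors of $Q$, including $Q$ itself. Thus $Q\times(X\setminus3Q)\subset\Lambda_Q$. Let $\hat Q$ be the parent of $Q$, and put
\[
\omega_Q:=MO_{3\hat Q}(b).
\]
Each set $3\hat Q$ lies in a cube $P$ of some $\D^\nu$ with $\ell(P)\approx\ell(Q)$. By doubling, $\omega_Q\lesssim MO_P(b)$, and each $P$ arises from boundedly many $Q$. Therefore
\begin{equation}\label{e:omega}
\|\{\omega_Q\}_{Q\in\D^0}\|_{\ell^{p,q}}\lesssim\|b\|_{\OSC_{p,q}} .
\end{equation}

\begin{lemma}\label{tele}
Let $b$ be integrable on bounded sets. There are functions $g_Q$, $Q\in\D^0$, with $|g_Q|\lesssim\omega_Q\chi_{X\setminus3Q}$, such that \eqref{e:tele} holds for almost every $(x,y)$, the sum being taken generation by generation.
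\end{lemma}

\begin{proof}
For $Q\in\D^0_k$ and $y\in P\in\D^0_k$, define
\[
g_Q(y):=\begin{cases}
0,&y\in3Q,\\
\frac12(b_Q-b_P),&y\in3\hat Q\setminus3Q,\\
b_Q-b_{\hat Q},&y\notin3\hat Q.
\end{cases}
\]
These averages are over subsets of $3\hat Q$ of measure comparable to $\mu(3\hat Q)$, so $|g_Q|\lesssim\omega_Q$.

For $x\in Q\in\D^0_k$ and $y\in P\in\D^0_k$, let $\Phi_k(x,y)$ be $0$ if $Q$ and $P$ are neighbors, and $b_Q-b_P$ otherwise. Then
\[
\Phi_k(x,y)-\Phi_{k-1}(x,y)=g_Q(y)-g_P(x).
\]
Indeed, if $Q$ and $P$ are neighbors, so are their parents, and both sides vanish. If only the parents are neighbors, both sides equal $b_Q-b_P$. If the parents are not neighbors, both sides equal $(b_Q-b_{\hat Q})-(b_P-b_{\hat P})$.

Now sum over $k$. We have $\Phi_k(x,y)=0$ once $2^{-k}>|x-y|$. By Lebesgue's differentiation theorem, $\Phi_k(x,y)\to b(x)-b(y)$ almost everywhere as $k\to\infty$.
\end{proof}

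\begin{lemma}\label{trace}
Let $H(x,y)$ be $K(x,y)$ or $K(y,x)$. If $Q\in\D^0$ and $|g|\le\chi_{X\setminus3Q}$, then $T_Q(x,y):=\chi_Q(x)H(x,y)g(y)$ satisfies \eqref{e:piece}.
\end{lemma}

\begin{proof}
The pointwise bound follows from Lemma \ref{kernel}(1). Let $l:=\ell(Q)$. For a smooth function $F$ on an interval $I=(u,u+l]$ and $x\in I$, integration by parts gives the classical identity
\[
F(x)=\frac1l\int_I\big(F(w)+\psi(x,w)\,lF'(w)\big)\,dw,\qquad\psi(x,w):=\frac{w-u}l-\chi_{\{w>x\}} .
\]
Note that $|\psi|\le1$. Applying this in each coordinate of $x$, we get
\[
T_Q(x,y)=\sum_{\alpha\in\{0,1\}^d}\frac1{l^d}\int_Q\big[\chi_Q(x)\psi_\alpha(x,w)\big]\big[l^{|\alpha|}\partial_w^\alpha H(w,y)g(y)\big]\,dw,\qquad|\psi_\alpha|\le1 .
\]
For fixed $w$, the integrand is a kernel of rank one. The first bracket has $L^2$ norm at most $\mu(Q)^{1/2}$. The second is $\lesssim\chi_{\{|w-y|\ge l\}}/V(w,y)$ by Lemma \ref{kernel}(1), so its $L^2$ norm is $\lesssim\mu(Q)^{-1/2}$ by \eqref{e:tail}. Thus $T_Q$ is a sum of $2^d$ averages of operators of trace norm $\lesssim1$.
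\end{proof}

\begin{proposition}\label{upper}
For $1<p<\infty$ and $1\le q\le\infty$, we have $\|[b,R]\|_{S^{p,q}}\lesssim\|b\|_{\OSC_{p,q}}$.
\end{proposition}

\begin{proof}
Assume that the right side is finite. Then $b$ is integrable on bounded sets, and $\{\omega_Q\}\in\ell^{p,q}$ by \eqref{e:omega}. Lemma \ref{tele} gives
\begin{equation}\label{e:G}
|b(x)-b(y)|\lesssim G(x,y)+G(y,x),\qquad G:=\sum_{Q\in\D^0}\omega_Q\chi_{\Lambda_Q}.
\end{equation}
By Lemma \ref{sum}, the kernel $G/V$ is bounded on $L^2$. So both series below converge absolutely almost everywhere, and Lemma \ref{kernel}(3) applies to all $f,g\in\Dom(b)$. Hence $[b,R]$ is the operator with kernel
\[
(b(x)-b(y))K(x,y)=\sum_Q\chi_Q(x)K(x,y)g_Q(y)-\sum_Qg_Q(x)K(x,y)\chi_Q(y).
\]
By Lemma \ref{trace}, the first sum has the form $\sum_Q\omega_QT_Q$ with $T_Q$ as in \eqref{e:piece}. So does the transpose of the second, and transposition preserves singular values. Lemma \ref{sum} and \eqref{e:omega} conclude the proof.
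\end{proof}

\section{Proof of Theorem \ref{main}: lower bound}\label{s:low}

For $Q\in\D^\nu$, let $Q':=Q+3C_0\ell(Q)e_j\subset X$, where $e_j$ is the $j$-th coordinate vector. For $x\in Q'$ and $y\in Q$,
\[
\ell(Q)\le x_j-y_j\le|x-y|\le5C_0\ell(Q).
\]
The density of $\mu$ does not decrease in the direction $e_j$. Together with doubling and Lemma \ref{kernel}(2), this gives
\begin{equation}\label{e:shift}
\mu(Q')\approx\mu(Q)\approx V(x,y),\qquad-K(x,y)\gtrsim\mu(Q)^{-1}\qquad(x\in Q',\ y\in Q).
\end{equation}

\begin{proposition}\label{lower}
For $1<p<\infty$ and $1\le q\le\infty$, we have $\|b\|_{\OSC_{p,q}}\lesssim\|[b,R]\|_{S^{p,q}}$.
\end{proposition}

\begin{proof}
Assume that $A:=[b,R]\in S^{p,q}$, and fix $\nu$. It suffices to bound the oscillations of $\beta:=\Re b$, since the result can also be applied to $ib$. For $Q\in\D^\nu$, let $m$ be a $\mu$-median of $\beta$ on $Q'$, and put
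\[
E_\pm:=\{x\in Q':\pm(\beta(x)-m)\le0\},\qquad F_\pm:=\{y\in Q:\pm(\beta(y)-m)>0\}.
\]
Then $\mu(E_\pm)\ge\mu(Q')/2$. By \eqref{e:shift}, on $E_\pm\times F_\pm$ we have
\[
\pm(\beta(x)-\beta(y))K(x,y)\gtrsim|\beta(y)-m|/\mu(Q).
\]
Apply Lemma \ref{kernel}(3) to the indicators of $F_\pm\cap\{|b|\le L\}$ and $E_\pm\cap\{|b|\le L\}$, take real parts, and let $L\to\infty$. The boundedness of $A$ and monotone convergence give
\[
\pm\Re\langle A\chi_{F_\pm},\chi_{E_\pm}\rangle\gtrsim\int_{F_\pm}|\beta-m|\,d\mu .
\]
Adding these two inequalities, we find
\[
MO_Q(\beta)\le2\fint_Q|\beta-m|\,d\mu\lesssim\Re\Tr(AT_Q),
\]
where
\[
T_Q(x,y):=\frac{\chi_{F_+}(x)\chi_{E_+}(y)-\chi_{F_-}(x)\chi_{E_-}(y)}{\mu(Q)} .
\]
This kernel has rank at most two and vanishes outside $Q\times Q'\subset\Lambda_Q$. By \eqref{e:shift}, it satisfies \eqref{e:piece}. For every finitely supported sequence $a\ge0$, H\"older's inequality and Lemma \ref{sum} with exponents $(p',q')$ yield
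\[
\sum_{Q\in\D^\nu}a_QMO_Q(\beta)\lesssim|\Tr(AT_a)|\le\|A\|_{S^{p,q}}\|T_a\|_{S^{p',q'}}\lesssim\|A\|_{S^{p,q}}\|a\|_{\ell^{p',q'}} .
\]
The supremum of the left side over $\|a\|_{\ell^{p',q'}}\le1$ is comparable to $\|\{MO_Q(\beta)\}\|_{\ell^{p,q}}$, by the duality of Lorentz spaces \cite[Chapter 4, Theorem 4.7]{BS}.
\end{proof}

Propositions \ref{upper} and \ref{lower} together prove Theorem \ref{main}.

\section{Characterizations of the oscillation space: Proof of Theorems \ref{besov} and \ref{cutoff}}\label{s:char}

\subsection{The diagonal case}

\begin{proof}[Proof of Theorem \ref{besov}]
By Theorem \ref{main}, we must show that $\|b\|_{B_p}\approx\|b\|_{\OSC_{p,p}}$. For $Q\in\D^\nu$, Jensen's inequality and \eqref{e:shift} give
\[
MO_Q(b)^p\le\Big(2\fint_{Q'}\fint_Q|b(x)-b(y)|\,d\mu(y)\,d\mu(x)\Big)^p\lesssim\iint_{Q'\times Q}\frac{|b(x)-b(y)|^p}{V(x,y)^2}\,d\mu\,d\mu .
\]
The sets $Q'\times Q$ have bounded overlap, because $|x-y|\approx\ell(Q)$ on them. Hence $\|b\|_{\OSC_{p,p}}\lesssim\|b\|_{B_p}$.

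Conversely, let $\|b\|_{\OSC_{p,p}}<\infty$, and let $G$ be as in \eqref{e:G}. By \eqref{e:geom} with $\varepsilon=1/(2p)$,
\[
G^p\lesssim V^{1/2}\sup_Q\omega_Q^p\,\mu(Q)^{-1/2}\chi_{\Lambda_Q}\le V^{1/2}\sum_Q\omega_Q^p\,\mu(Q)^{-1/2}\chi_{\Lambda_Q}.
\]
Then \eqref{e:tail} with $\varepsilon=1/2$ gives $\iint G^pV^{-2}\,d\mu\,d\mu\lesssim\sum_Q\omega_Q^p$. We conclude by \eqref{e:G} and \eqref{e:omega}.
\end{proof}

\subsection{The cut-off case}

\begin{proof}[Proof of Theorem \ref{cutoff}]
Here $d\ge2$, and $S^{p,q}\subset S^{d,q_0}$ for some $1\le q_0<\infty$. By Theorem \ref{main} and \eqref{e:omega}, $b$ is integrable on bounded sets and $\{\omega_Q\}\in\ell^{d,q_0}$. Hence $\omega_i^*=o(i^{-1/d})$, and so $\sum_{i\le N}\omega_i^*=o(N^{1-1/d})$.

Let $\phi\in C_c^\infty(X)$ and $1\le i\le d$. Near $\operatorname{supp}\phi$, the measure $\mu$ is comparable to Lebesgue measure. Moreover, $\operatorname{supp}\phi$ meets $O(2^{kd})$ cubes of $\D^0_k$. Thus, as $k\to\infty$,
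\[
2^k\Big|\int\big(b(x+2^{-k}e_i)-b(x)\big)\phi(x)\,dx\Big|\le C_\phi\,2^{k(1-d)}\sum_{\substack{Q\in\D^0_k\\Q\cap\operatorname{supp}\phi\ne\emptyset}}\omega_Q\longrightarrow0 .
\]
The left side tends to $|\int b\,\partial_i\phi\,dx|$. So the distributional gradient of $b$ vanishes, and $b$ is constant almost everywhere.
\end{proof}

\end{document}
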